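\documentclass[a4paper,12pt,reqno,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\round}[1]{\lfloor#1\rfloor}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

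\begin{document}

\title[Convergence and divergence in quasistatic dynamics]{Almost sure convergence and divergence in quasistatic dynamics with intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasistatic dynamical system, Pomeau--Manneville map, ergodic theorem, physical family of measures, Borel--Cantelli lemma}

\begin{abstract}
We determine the limit curves which guarantee an almost sure ergodic theorem for quasistatic systems of Pomeau--Manneville maps. They are the curves that do not remain in $[\frac12,1)$ during any interval of time. For the other curves, time averages diverge almost everywhere under explicit conditions on the approximating array. In particular, if a nonconstant real-analytic curve is sampled at equally spaced times, a physical family of measures exists if and only if the curve never exceeds $\frac12$. The main step is a quantitative independence estimate for the orbits of one point under two different sequences of maps.
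\end{abstract}

\maketitle

\section{Introduction}

Quasistatic dynamical systems were introduced by Dobbs and Stenlund~\cite{DS} to describe chaotic motion whose law drifts slowly, and Stenlund~\cite{S} proved an almost sure ergodic theorem for uniformly hyperbolic examples. Lepp\"anen and Stenlund~\cite{LS} then considered a model made of intermittent maps. They obtained almost sure convergence for parameters below $\frac12$ and convergence in probability for parameters below~$1$, and left open whether the latter convergence is almost sure. We show that in general it is not, and we find the exact condition on the limit curve. We first recall the model.

\medskip
\noindent{\bf Notations and conventions.} Unless stated otherwise, probabilities refer to the Lebesgue measure $m$ on $[0,1]$. An interval $J$ has length $|J|$, and $B(z,s)$ is the complex disc with center $z$ and radius $s$. For an integer $k$, the relation $k\in nI$ means $k/n\in I$. The letters $c$ and $C$ stand for positive constants which may vary between occurrences, and $a\asymp b$ means $ca\le b\le Ca$.

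\subsection{The intermittent maps}
For $\alpha\in[0,1]$, let
\[
T_\alpha(x)=\begin{cases} x(1+2^\alpha x^\alpha), & 0\le x<\frac12,\\ 2x-1, & \frac12\le x\le1.\end{cases}
\]
If $\alpha<1$, this map has an ergodic invariant probability measure $\hat\mu_\alpha$ equivalent to $m$~\cite{LSV}. For continuous $f$, the function $\alpha\mapsto\hat\mu_\alpha(f)$ is continuous on $[0,1)$~\cite[Corollary~5.2]{LS}. We let $\hat\mu_1$ be the point mass at the origin.

\subsection{The quasistatic system}
We impose neither H\"older continuity nor a rate of approximation in the definition.

\begin{defn}
Let $\gamma:[0,1]\to[0,1]$ be continuous outside a finite set $\Sigma$. A nondegenerate compact interval in $(0,1)\setminus\Sigma$ is called \emph{regular}. An array $\{\alpha_{n,k}\in[0,1]:0\le k\le n,\ n\ge1\}$ \emph{approximates} $\gamma$ if $\alpha_{n,\round{nt}}\to\gamma_t$ uniformly on every regular interval.
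\end{defn}

The basic example is the \emph{equipartition} $\alpha_{n,k}=\gamma_{k/n}$. On level $n$ of the array, the orbit of $x$ is $x_{n,k}=T_{\alpha_{n,k}}\circ\dots\circ T_{\alpha_{n,1}}(x)$. For $f\in C([0,1])$ put
\[
\zeta_n(x,t)=\int_0^t f(x_{n,\round{ns}})\,ds
\quad\text{and}\quad
\zeta(t)=\int_0^t\hat\mu_{\gamma_s}(f)\,ds .
\]
We ask whether, for almost every $x$,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\sup_{t\in[0,1]}|\zeta_n(x,t)-\zeta(t)|=0\qquad\text{for all } f\in C([0,1]).
\end{equation}
Following~\cite{S}, a measurable family of measures $(\mu_t)$ is called \emph{physical} if, for all $x$ in a set of positive measure, $\zeta_n(x,t)\to\int_0^t\mu_s(f)\,ds$ for all $t$ and all continuous $f$. Families which agree for almost every $t$ are identified.

If all entries of the array equal the same $\alpha<1$, then \eqref{eq:limit} follows from Birkhoff's theorem. A divergence result must therefore assume that the levels differ. A very small difference turns out to be enough.

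\begin{defn}
The array is \emph{separated} on an interval $I$ if there are $A\ge1$ and a set $\cN$ of positive integers with $\sum_{n\in\cN}n^{-1}=\infty$ such that
\[
|\alpha_{n,k}-\alpha_{N,j}|\ge N^{-A}\qquad\text{whenever } n,N\in\cN,\ n<N,\ k\in nI,\ j\in NI .
\]
\end{defn}

\subsection{Main theorem}
The behavior of the system is governed by the set
\[
\cE=\{t\in[0,1]:\tfrac12\le\gamma_t<1\}.
\]

\begin{thm}\label{thm:main}
Let $(\alpha_{n,k})$ approximate $\gamma$.
\begin{enumerate}[(i)]
\item If $\cE$ has empty interior, then \eqref{eq:limit} holds for almost every $x$, and $(\hat\mu_{\gamma_t})_{t\in[0,1]}$ is the unique physical family of measures.

\smallskip
\item Suppose that the array is separated on a regular interval $I\subset\cE$, and that
\begin{equation}\label{eq:lower}
\alpha_{n,k}\ge\tfrac12-C/\log n,\qquad k\in nI,\ n\ge2 .
\end{equation}
Let $f(x)=x$. Then for almost every $x$ there is $t\in I$ such that $\zeta_n(x,t)$ diverges. In particular, no physical family of measures exists.
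\end{enumerate}
\end{thm}

Condition~\eqref{eq:lower} is automatic if $\gamma>\frac12$ on $I$, or if the array converges at a polynomial rate. The two parts combine into the following criteria.

\begin{cor}\label{cor:criterion}
Let $\theta>0$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\cE$ has empty interior;
\item \eqref{eq:limit} holds almost everywhere for every array approximating $\gamma$;
\item a physical family exists for every array with $|\alpha_{n,k}-\gamma_{k/n}|\le n^{-\theta}$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:equi}
Consider the equipartition of a nonconstant curve $\gamma$. If $\gamma$ is $C^1$ and $\max\gamma>\frac12$, the conclusion of Theorem~\ref{thm:main}(ii) holds. If $\gamma$ is real-analytic, then \eqref{eq:limit} holds almost everywhere when $\max\gamma\le\frac12$, and almost nowhere otherwise. The same dichotomy holds for almost every Brownian path, mapped into $(0,1)$ by a diffeomorphism $\bR\to(0,1)$.
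\end{cor}

Thus the averages diverge almost everywhere for $\alpha_{n,k}=k/n$. For $\alpha_{n,k}=\alpha+(1-\alpha)/n$, where each level consists of a single map, they diverge precisely when $\frac12\le\alpha<1$.

Theorem~1.4 of~\cite{LS} gives almost sure convergence when $\gamma$ is piecewise H\"older, the array converges at a polynomial rate, and $\gamma\le\beta_*<\frac12$. Part~(i) removes the first two assumptions. It also lets $\gamma$ equal $\frac12$ on a nowhere dense set, even one of positive measure, and equal $1$ on whole pieces. Part~(ii) shows that convergence in probability in that theorem cannot be upgraded for any $\beta_*\ge\frac12$.

Later work on the model concerns fluctuations~\cite{L,HL,KL}. Large deviation bounds for sequences of intermittent maps are proved in~\cite{NPT,KL}. The optimal bound $O(n^{1-1/\beta_*})$ of Korepanov and Lepp\"anen~\cite{KL} is summable only for $\beta_*<\frac12$, and we know of no earlier extension of the almost sure range. In averaging theory with a continuous small parameter, counterexamples to almost sure convergence were constructed by Bakhtin and Kifer~\cite{BK} and by Korepanov, Kosloff and Melbourne~\cite{KKM}.

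The threshold has a simple explanation. At parameter $\frac12$, an orbit which comes within $n^{-2}$ of the origin is trapped there for a time of order $n$, and this happens on level $n$ with probability of order $n^{-1}$. For independent levels the Borel--Cantelli lemma would give divergence, as in the Hsu--Robbins--Erd\H os theorem~\cite{E}. Here all levels are functions of the same point $x$, and most of our work goes into finding a substitute for independence. Orbits of one point under different interval maps were shown to be jointly ergodic by Bergelson and Son~\cite{BS} under an assumption of distinct entropies, which keeps the relevant length scales apart. We have to treat rare events at the same scale. For this we adapt two ideas from homogeneous dynamics: Ratner's use of the slow divergence of nearby orbits~\cite{R}, and Venkatesh's use of the Cauchy--Schwarz inequality over translates~\cite{V}; see also~\cite{LMW}. The required cancellation comes from nonlinearity, in the spirit of Dolgopyat~\cite{D}.

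We do not classify all individual arrays. For instance, the equipartition is not separated on an interval where $\gamma$ is constant. Among $C^1$ curves, the only equipartitions left undecided are those of nonconstant curves whose maximum is $\frac12$ and is attained on an interval.

\medskip
\noindent{\bf How the paper is organized.}
Section~\ref{sec:prelim} collects elementary estimates. Section~\ref{sec:translation} shows that the rare events of one sequence of maps decorrelate under translations. Section~\ref{sec:exchange} distinguishes two sequences by their singularities. These results are combined into an independence estimate in Section~\ref{sec:hits}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Fix a sequence $\alpha_1,\alpha_2,\ldots\in[0,1]$, and write $x_k=T_{\alpha_k}\circ\dots\circ T_{\alpha_1}(x)$ and $D_k(x)=dx_k/dx$. Note that $D_k\le D_{k+1}\le3D_k$. The $k$th \emph{digit} of $x$ is zero if $x_{k-1}<\frac12$, and one otherwise. A \emph{run} is a maximal block of zeros; two adjacent ones enclose a run of length zero.

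Prescribing the first $k$ digits defines an interval, called a \emph{cylinder} of time $k$. Its \emph{branch} $h$ is the inverse of $x\mapsto x_k$ on that interval. It is a composition of the maps $w(y)=(y+1)/2$ and $v_\alpha=\ell_\alpha^{-1}$, where $\ell_\alpha(x)=x(1+2^\alpha x^\alpha)$. We speak of a \emph{renewal} cylinder or branch if the last digit is one.

\begin{lem}\label{lem:branch}
Let $h$ be a branch whose digits include $q$ ones.
\begin{enumerate}[(a)]
\item We have $h'\le2^{-q}$ and $0\le-h''(y)/h'(y)\le2/y$. Moreover, $h$ extends univalently to $\{\re y>0\}$.
\item If $h$ is a renewal branch, then $|h''/h'|\le2$ and $h'(0)\le4h'(1)$, and $h$ extends univalently to $\{\re y>-1\}$.
\item Given the first $k$ digits, $x_k$ has a decreasing density, with values in $[\frac14,4]$ if the $k$th digit is one. The next digit is one with conditional probability at most $\frac12$, and
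\begin{equation}\label{eq:ends}
m\bigl(x_k\notin[\eta,1-\eta]\text{ for some }k\le n\bigr)\le2(n+1)\eta .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $h'$ is clear. The bounds on $h''/h'$ say that $h'$ decreases and $y^2h'$ increases, which is a cone condition as in~\cite{LSV}. They pass from $h$ to $h\circ g$ if $g$ is increasing and concave and $y^2g'/g^2$ increases. For $g=w$ the last expression is $2y^2/(1+y)^2$. For $g=v_\alpha$ it is $(1+u)^2/(1+(1+\alpha)u)$ with $u=(2g)^\alpha$. Both increase.

On the strip $|\im\omega|\le\frac\pi2$, the derivative of $\log\ell_\alpha(e^\omega)=\omega+\log(1+2^\alpha e^{\alpha\omega})$ has real part at least $1$. So this map is injective and proper. It sends the boundary lines outside the open strip, and hence its image covers the open strip. Thus $v_\alpha$, like $w$, is a univalent self-map of the right half-plane. This proves (a), and (b) follows by writing $h=h_0\circ w$.

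The density in (c) is proportional to $h'$, which gives everything except the estimate near $0$. For that, note that a first entry to $[0,\eta)$ at a time $k\ge1$ requires $x_{k-1}\in[\frac12,\frac12+\frac\eta2)$, where the density is at most $2$.
\end{proof}

In particular, the lengths of two distinct nested renewal cylinders differ by a factor of at least $2$.

\begin{lem}\label{lem:laminar}
Let $0<b\le1$, and consider the digits and parameters at the positions $k+1,\dots,k+r$.
\begin{enumerate}[(a)]
\item If the parameters are at most $b$ and the digits are zeros, then $x_k\le(br/2)^{-1/b}$.
\item If the parameters are at least $b$ and $x_k^{-b}>2r+2$, then the digits are zeros and $x_{k+i}^{-b}\ge x_k^{-b}-2i$ for $i\le r$.
\item If the parameters are at least $\frac13$ and the digits are zeros, then $D_{k+r}\le(1+2r)^6D_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<y\le\frac12$, the value $\ell_\alpha(y)$ decreases in $\alpha$, and the mean value theorem gives $b/2\le y^{-b}-\ell_b(y)^{-b}\le2$. This proves (a) and (b). In case (c) it gives $x_{k+r}/x_k\le(1+2r)^3$, and we conclude with $\ell_\alpha'(y)\le(\ell_\alpha(y)/y)^2$.
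\end{proof}

Consequently, if the relevant parameters are at most $b$ and the $k$th digit is one, then
\begin{equation}\label{eq:tail}
m(\text{the next $r$ digits are zeros}\mid\text{the first $k$ digits})\le C(b)\,r^{-1/b}.
\end{equation}
Also, a cylinder of time $q$ has length $O(q^{-1/2})$, because it has at least $\sqrt q$ ones or a run of length at least $\sqrt q-1$.

In Sections~\ref{sec:translation}--\ref{sec:hits} we fix $A\ge1$ and
\[
\tfrac13\le\beta_0\le\beta<2\beta_0<1,
\]
and $N$ denotes a sufficiently large integer. A sequence is \emph{admissible} if $\alpha_k\in[\beta_0,\beta]$ for all $k$ beyond a specified position. These positions, with their digits and parameters, are called \emph{late}. All estimates are uniform over admissible sequences and over the length scale $\delta>0$ appearing below.

\section{Decorrelation under translations}\label{sec:translation}

Fix an admissible sequence, and put $\rho=N^{-19/10}$ and $L_j=\log(\delta D_j)$. Let $u$ be the trapezoidal function which equals $1$ for $|z-\frac12|\le\rho$ and $0$ for $|z-\frac12|\ge2\rho$. Let $\chi$ be the one which equals $1$ for $|L|\le5\log N$ and $0$ for $|L|\ge6\log N$. The \emph{counting function}
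\[
G(x)=\sum_{j=0}^N\chi(L_j(x))\,u(x_j),
\]
extended by zero outside $[0,1]$, records close visits to $\frac12$ at scales near $\delta$.

\begin{lem}\label{lem:G}
We have $0\le G\le C\log N$ and $\mathrm{Lip}(G)\le N^8/\delta$. The mean of $G$ over any interval of length at least $N^7\delta$ is at most $C\rho\log N$.
\end{lem}

\begin{proof}
Each visit to the support of $u$ at least doubles $D_j$, so at most $C\log N$ terms are nonzero at any point. Each term vanishes near the endpoints of its cylinders, and its derivative is $O(N^6\rho^{-1}\delta^{-1})$. This gives the first two claims.

On a cylinder of time $j$ with branch $h$, the $j$th term is supported within distance $C\rho|Q|$ of the left endpoint of the renewal cylinder $Q=h([\frac12,1))$. It vanishes unless $cN^{-6}\le|Q|/\delta\le CN^6$. A point belongs to at most $C\log N$ such $Q$, and the last claim follows.
\end{proof}

We subtract the local mean by setting
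\[
H(x)=G(x)-\frac1{N^7\delta}\int_0^{N^7\delta}G(x+t)\,dt .
\]

\begin{thm}\label{thm:translation}
Let $\sigma\ge\log^2N$. Let $J$ be an interval of length at least $e^{\sigma^6}\delta$, contained in a renewal cylinder whose time is late and at most $N$. Then
\[
\left|\int_JH(x)H(x+\tau)\,dx\right|\le N^{-30}|J|\qquad\text{for }N^{50}\delta\le|\tau|\le e^{3\sigma}\delta .
\]
\end{thm}

The idea is that a small relative change of $\tau$ has nearly the same effect as a shift of $L_j$, and the distribution of $L_j$ is insensitive to small shifts.

\begin{proof}
Put $\cK(\tau)=\int_JG(x)G(x+\tau)\,dx$. Up to an error $O(N^8\delta)$, caused by shifting $J$, the integral in the theorem is the average over $t,t'\in[0,N^7\delta]$ of
\[
\cK(\tau)-\cK(\tau+t')-\cK(\tau-t)+\cK(\tau+t'-t).
\]
It therefore suffices to prove
\begin{equation}\label{eq:K}
|\cK(e^\eta\tau)-\cK(\tau)|\le N^{-32}|J|,\qquad|\eta|\le N^{-40}.
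\end{equation}

\step{Step 1: localization.} By Lemmas~\ref{lem:branch}(b) and~\ref{lem:laminar}(c), every subcylinder $Z$ of the given renewal cylinder, of time $j\le N$, satisfies
\begin{equation}\label{eq:distortion}
N^{-7}\le|Z|D_j\le N^7\quad\text{on }Z.
\end{equation}
Consider the maximal cylinders of length at most $e^{\sigma^6-\sigma}\delta$ and time at most $N$. By~\eqref{eq:distortion}, $G$ vanishes on the part of $J$ which they do not cover. Those containing an endpoint of $J$ contribute $O(e^{-\sigma}|J|\log^2N)$ to $\cK$. Fix one which lies in $J$, say of time $j_0$, and let $\bP$ and $\bE$ refer to normalized Lebesgue measure on it. Applying~\eqref{eq:distortion} to its parent gives $L_{j_0}\le-\sigma^6/2$.

\step{Step 2: oscillation.} For $j_0\le j\le N$ we construct an event $\Omega_j$ such that
\begin{gather}
\bP(\Omega_j^c\cap\{L_j\ge-9\sigma\})\le e^{-\sigma},\label{eq:Omega}\\
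\bE\bigl|\bE[1_{\Omega_j}e^{\ii\xi L_j}\mid x_j]\bigr|\le e^{-6\sigma},\qquad N\le|\xi|\le e^{5\sigma}.\label{eq:char}
\end{gather}
For a renewal branch $h$ and $\alpha\in[\beta_0,\beta]$, put
\[
\Delta(y)=\log(h\circ v_\alpha)'(y)-\log(h\circ w)'(y).
\]
Then $|\Delta|\le C$ and $\Delta'=v_\alpha''/v_\alpha'+O(1)$, where $-v_\alpha''/v_\alpha'\asymp y^{\alpha-1}$. A point whose next digits are $0^r1$ lies in $[2^{-r-1},2/r]$. Fix $r$ so large that $1\le|\Delta'|\le C$ on this interval.

Divide the positions after $j_0$ into consecutive slots of length $r+3$. Call a slot \emph{active} if it reads $1\,{*}\,0^r1$, where the star is either digit. Let $q=\lceil\sigma^2\rceil$, and let $\Omega_j$ be the event that at least $q^2$ active slots end by time $j$. After any one, the next complete slot is active with conditional probability at least $c$, and this is decided within $2r+6$ digits. If $L_j\ge-9\sigma$, there are at least $\sigma^5$ ones in $(j_0,j]$, by Lemma~\ref{lem:laminar}(c). Making a trial at every $(2r+6)$th one and comparing with a binomial distribution, we get~\eqref{eq:Omega}. We also see that there are almost surely infinitely many active slots.

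For $1\le\nu\le q$, the $\nu$th \emph{site} is the position $l$ of the star in the $\nu q$th active slot. Let $\Delta_\nu=\Delta(x_l)$, formed with $\alpha_l$ and the branch of $x$ of time $l-1$. On $\Omega_j$, condition on $x_j$ and on all digits up to time $j$ other than those at the sites. Changing a star does not affect which slots are active. Hence exactly $2^q$ points remain, with weights proportional to $e^{-L_j}$. Changing the $\nu$th site from one to zero adds $\Delta_\nu$ to $-L_j$.

Among these $2^q$ points, $\Delta_\nu$ varies by $O(2^{-q})$. Indeed, consecutive sites are separated by at least $q$ ones. So changes at later sites move $x_l$ by at most $2^{-q}$. Changes at earlier sites only affect a term $\log h_0'(y)-\log h_0'(y')$, where $h_0$ is a renewal branch and $|y-y'|\le2^{-q}$. The conditional mean of $e^{\ii\xi L_j}$ thus has modulus at most
\[
\prod_{\nu=1}^q\frac{|1+e^{(1-\ii\xi)\Delta_\nu}|}{1+e^{\Delta_\nu}}+O(|\xi|q2^{-q}),
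\]
where the $\Delta_\nu$ may be evaluated at the original point $x$.

A factor in the product is at most $1-c$ if $\cos\xi\Delta_\nu\le\frac12$. Given the digits up to the end of the $\nu q$th active slot, $\Delta_\nu$ is a function, with derivative of modulus $\asymp1$, of a variable with density in $[\frac14,4]$. So $\cos\xi\Delta_\nu\le0$ with conditional probability at least $c$. Moreover, $\Delta_\nu$ is determined up to $O(2^{-q})$ by the digits up to the end of the $(\nu+1)q$th active slot. Successive conditioning bounds the mean of the product by $e^{-cq}$, and \eqref{eq:char} follows.

\step{Final step.} Let $\varphi$ be $0$ below $-8\sigma$, $1$ above $-8\sigma+1$, and linear in between. Where $G\ne0$,
\[
1=\sum_{j=j_0}^{N-1}\varphi_j(x_j,L_j),\qquad\varphi_j(z,L)=\varphi\bigl(L+\log T_{\alpha_{j+1}}'(z)\bigr)-\varphi(L).
\]
The function $\varphi_j$ vanishes unless $|L+8\sigma|\le2$. If $L_j<-6\log N$, the terms of $G$ before time $j$ vanish, and the chain rule writes the remaining ones as $G_j(x_j,L_j)$, where $G_j(\,\cdot\,,L)$ is a counting function for the shifted sequence with $e^L$ in place of $\delta$. As in Lemma~\ref{lem:G}, $G_j(z,L)$ is bounded by $C\log N$, and is Lipschitz with constant $C\log N$ in $L$ and $N^8e^{-L}$ in $z$. Define
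\[
\Phi_\tau(z,L)=\varphi_j(z,L)\,G_j(z,L)\,G_j(z+e^L\tau/\delta,L).
\]

By~\eqref{eq:distortion}, $x_j\in[e^{-\sigma},1-e^{-\sigma}]$ outside a set of probability $2N^7e^{-\sigma}$. If this holds and $\varphi_j\ne0$, then $\tau D_j=O(e^{-5\sigma})$, and Lemma~\ref{lem:branch}(a) gives
\[
(x+\tau)_j=x_j+\tau D_j(x)+O(e^{-9\sigma}),\qquad L_j(x+\tau)=L_j(x)+O(e^{-4\sigma}).
\]
Therefore
\[
\bE[G(x)G(x+\tau)]=\sum_j\bE\,\Phi_\tau(x_j,L_j)+O(e^{-\sigma/2}),
\]
and likewise for $e^\eta\tau$. Furthermore, $\Phi_{e^\eta\tau}(z,L)=\Phi_\tau(z,L+\eta)+O(|\eta|\log^2N)$.

It remains to estimate $\bE[\Phi_\tau(x_j,L_j+\eta)-\Phi_\tau(x_j,L_j)]$. By~\eqref{eq:Omega} we may insert $1_{\Omega_j}$, at a cost $O(e^{-\sigma/2})$. The function $\Phi_\tau(z,\cdot\,)$ is $e^{4\sigma}$-Lipschitz and supported in an interval of length $4$. Convolving it with a rescaled Schwartz kernel of compact Fourier support yields
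\[
\Phi_\tau(z,L)=\int_{|\xi|\le e^{5\sigma}}a(z,\xi)e^{\ii\xi L}\,d\xi+O(e^{-\sigma}),\qquad|a|\le C\log^2N .
\]
The frequencies $|\xi|\le N$ contribute $O(N^2|\eta|\log^2N)$ to the difference. By~\eqref{eq:char}, the others contribute $O(e^{-\sigma}\log^2N)$. Summing over $j$ and over the cylinders of Step~1 proves~\eqref{eq:K}.
\end{proof}

\section{Singularities of exchange maps}\label{sec:exchange}

In this section and the next, $(\alpha_k)$ and $(\bar\alpha_j)$ are admissible sequences such that
\begin{equation}\label{eq:sep}
|\alpha_k-\bar\alpha_j|\ge N^{-A}\qquad\text{for all late $k$ and $j$.}
\end{equation}
Bars indicate objects belonging to the second sequence.

Let $h$ be the branch of $x$ of time $k$, and let $\tilde h$ be any branch of the same sequence and time. We call $\Theta=\tilde h\circ h^{-1}$ an \emph{exchange map} at $x$. On the cylinder of $x$, it alters the first $k$ digits and preserves the orbit from time $k$ on. By Lemma~\ref{lem:branch}(a) and Koebe's theorem,
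\begin{equation}\label{eq:koebe}
\Theta\text{ is univalent on }B\bigl(x,\,x_k/(4D_k(x))\bigr).
\end{equation}
Fix an integer $r_*$. We call $\Theta$ \emph{short} if the digits of one of $h,\tilde h$ end in $1$, and those of the other end in $10^r$, where $1\le r\le r_*$ and these $r$ zeros are late. Constants in this section may depend on $r_*$.

\begin{thm}\label{thm:exchange}
There is $C_0=C_0(\beta_0,\beta,A,r_*)\ge1$ such that the following holds with $W=(\log N)^{C_0}$. Let $\Theta$ and $\Xi$ be exchange maps at $x$ for the first and the second sequence, of times $k$ and $j$. Put
\[
R=\frac{N^{-12}}{\max(D_k(x),\bar D_j(x))},\qquad M(s)=\sup_{B(x,s)}|\Theta-\Xi| .
\]
Assume that $x_k,\bar x_j\ge N^{-10}$, that $\Theta'(x),\Xi'(x)\in[\frac12,2]$, and that $|\Theta(x)-\Xi(x)|\le R$. Assume also that $\Theta$ is short, and that either $\Xi$ is short or $\bar D_j(x)\le N^{-11}D_k(x)$. Then
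\begin{equation}\label{eq:doubling}
M(R)\ge e^{-W}R\qquad\text{and}\qquad M(s')\le(s'/s)^WM(s),\quad0<s\le s'\le R .
\end{equation}
\end{thm}

\begin{proof}
The two maps have different singularities at the left endpoints of their cylinders. We carry this difference over to $x$ by analytic continuation.

\step{Step 1: expansion at the endpoint.} Let $p=h(0)$. Since $\Theta$ is short, $h'(0)\le Ch'(1)$. Hence $N^{-11}h'(0)\le x-p\le h'(0)\le C/D_k(x)$. Define
\[
n_\Theta(\omega)=(y-p)\frac{\Theta''(y)}{\Theta'(y)},\qquad y=p+(x-p)e^\omega .
\]
By~\eqref{eq:koebe}, applied at the points of $(p,x]$, and Koebe's distortion theorem, $n_\Theta$ is holomorphic and bounded by $C$ within distance $c$ of $(-\infty,0]$.

In a logarithmic coordinate $t$, on a half-plane $\re t<-C$, a late map $\ell_\alpha$ reads $t+2^\alpha e^{\alpha t}+O(e^{2\beta_0\re t})$. A renewal branch, normalized to have value $0$ and derivative $1$ at the origin, reads $t+O(e^{\re t})$ by Lemma~\ref{lem:branch}(b). Composing and inverting at most $r_*+2$ such maps, we obtain
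\[
\Theta(p+h'(0)e^t)=\tilde h(0)+\tilde h'(0)e^{g(t)},\qquad g(t)=t\pm\sum_{i=k-r+1}^k2^{\alpha_i}e^{\alpha_it}+O(e^{2\beta_0\re t}).
\]
Since $(y-p)\Theta''/\Theta'=g'-1+g''/g'$, the function $n_\Theta$ extends to a half-plane $\re\omega<-C$, where
\begin{equation}\label{eq:expansion}
n_\Theta(\omega)=\sum_ic_ie^{\alpha_i\omega}+O(e^{2\beta_0\re\omega}).
\end{equation}
The coefficients $c_i=\pm\alpha_i(1+\alpha_i)(2(x-p)/h'(0))^{\alpha_i}$ have a common sign, and $N^{-12}\le|c_i|\le4$.

\step{Step 2: the difference.} Let $\Psi(\omega)=(y-p)(\Theta''/\Theta'-\Xi''/\Xi')(y)$. Suppose first that $\Xi$ is short, with endpoint $\bar p$. By symmetry we may assume $\bar p\le p$. With $\kappa=(p-\bar p)/(x-p)$,
\begin{equation}\label{eq:Psi}
\Psi(\omega)=n_\Theta(\omega)-\frac{e^\omega}{e^\omega+\kappa}\,n_\Xi\!\left(\log\frac{e^\omega+\kappa}{1+\kappa}\right).
\end{equation}
In the remaining case, $\Xi$ is univalent on $B(x,cN(x-p))$. Then $\Psi-n_\Theta$ is holomorphic and $O(|e^\omega|)$ on $\re\omega<1$, and we set $\kappa=1$.

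In either case, for a small $c_1>0$, $\Psi$ is holomorphic and bounded by $C$ on each disc
\[
B(\omega,8c_1d(\omega)),\qquad\omega\le0,\quad d(\omega)=1+\min(|\omega|,|\omega-\log\kappa|),
\]
where $\log0=-\infty$. For $d(\omega)\le C$ this follows from the bounds near $(-\infty,0]$. For larger $d(\omega)$, the disc lies in the half-plane of~\eqref{eq:expansion}, and one of $|e^\omega|$ and $\kappa$ is much smaller than the other throughout the disc. The argument of $n_\Xi$ in~\eqref{eq:Psi} is then close to $\log\frac\kappa{1+\kappa}$ or to $\omega$, respectively.

\step{Step 3: a lower bound.} Let $a=C_2\log N$, with $C_2$ large. We claim that
\begin{equation}\label{eq:far}
\sup_{B(\omega_*,c_1d(\omega_*))}|\Psi|\ge N^{-C}\qquad\text{for some }\omega_*\in[-Ca,0].
\end{equation}
If $\kappa\ge e^{-3a}$, then for real $\omega<-C$,
\[
|\Psi(\omega)|\ge N^{-12}e^{\beta\omega}-Ce^{2\beta_0\omega}-Ce^{\omega+3a}.
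\]
As $\beta<2\beta_0<1$, a large negative multiple of $a$ serves as $\omega_*$.

If $\kappa<e^{-3a}$, then on $B(-a,1)$,
\[
\Psi(\omega)=\sum_ic_ie^{\alpha_i\omega}-\sum_l\bar c_le^{\bar\alpha_l\omega}+O(e^{-2\beta_0a}).
\]
The operator $\prod_l(\partial_\omega-\bar\alpha_l)^2$ has order at most $2r_*$ and annihilates the second sum. By~\eqref{eq:sep}, it multiplies each term of the first sum by a positive number not less than $N^{-2Ar_*}$. Cauchy's estimate gives
\[
C\sup_{B(-a,1)}|\Psi|\ge N^{-12-2Ar_*}e^{-\beta a}-Ce^{-2\beta_0a}.
\]
For large $C_2$ this proves~\eqref{eq:far} with $\omega_*=-a$.

\step{Final step.} Move from $0$ to $\omega_*$ in steps of length $c_1d(\omega)$, the last one possibly shorter. This takes $O(\log a)$ steps. If $\omega'$ follows $\omega$, then $B(\omega',c_1d(\omega'))\subset B(\omega,4c_1d(\omega))$, and Hadamard's three circles theorem gives
\[
\sup_{B(\omega',c_1d(\omega'))}|\Psi|\le C\sup_{B(\omega,c_1d(\omega))}|\Psi|^{1/3}.
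\]
One more application, with exponent $c/\log N$, compares $B(0,c_1)$ with $B(0,N^{-13})$. Thus~\eqref{eq:far} implies
\[
\sup_{B(0,N^{-13})}|\Psi|\ge\exp(-(\log N)^C).
\]
Since $x-p\le CN^{12}R$, this disc corresponds to points $y\in B(x,R/2)$. There $|\Theta'|\asymp|\Xi'|\asymp1$ by~\eqref{eq:koebe}, and Cauchy's estimate gives $|\Psi|\le CN^{12}M(R)/R$. Hence $M(R)\ge e^{-W/2}R$ if $C_0$ is large. On the other hand, $M(eR)\le CR$ by~\eqref{eq:koebe}. As $\log M(s)$ is convex in $\log s$, its slope is at most $W$ for $s\le R$.
\end{proof}

To exploit~\eqref{eq:doubling} we will use Cartan's estimate; see~\cite[Lecture~11]{Levin}.

\begin{lem}\label{lem:Cartan}
There is an absolute constant $C$ with the following property. Let $g$ be holomorphic near $\overline{B(z_0,2es)}$, with $g(z_0)\ne0$ and $|g|\le e^b|g(z_0)|$ on this disc, and let $0<\eta<1$. Then $|g|\ge(\eta/C)^{Cb}|g(z_0)|$ on $B(z_0,s)$, outside discs whose radii sum to at most $\eta s$.
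\end{lem}

\section{Simultaneous hits}\label{sec:hits}

We call $k\le N$ a \emph{hit} of $x$, for a given admissible sequence, if
\[
|x_k-\tfrac12|\le\rho,\qquad N^{-4}\le\delta D_k(x)\le N^4,
\]
and at least $\sqrt N$ of the late digits up to position $k$ are ones. By Lemma~\ref{lem:G}, having a hit has probability at most about $N^{-19/10}$. The next theorem nearly squares this bound.

\begin{thm}\label{thm:hits}
Assume~\eqref{eq:sep}, and let $\cA$ be the set of points which have a hit for each of the two sequences. Then $m(\cA)\le2N^{-7/2}$.
\end{thm}

\begin{proof}
Call $x\in\cA$ \emph{bad} if $m(\cA\cap J)\ge N^{-7/2}|J|$ for every dyadic interval $J\subset[0,1]$ containing $x$. Summing over the maximal dyadic intervals which violate this inequality shows that the other points of $\cA$ have total measure at most $N^{-7/2}$. We will prove that the bad points have measure $O(N^{-9})$, by showing that they can display only few patterns of digits.

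We first choose an absolute integer $C_1$ in Step~1, and then $r_*$ in Step~2. With $W$ from Theorem~\ref{thm:exchange}, we put
\[
\sigma=W\log^3N,\qquad V=\lceil\sigma^9\rceil,\qquad U=3C_1V,\qquad\eta=r_*^{-1/3}.
\]
Note that $U$ is bounded by a power of $\log N$.

\step{Step 1: typical points.} For each $x\in\cA$, let $k$ and $j$ be its first hits for the two sequences. Let $i_1>i_2>\cdots$ be the positions of the ones up to $k$, and let $r_\nu=i_\nu-i_{\nu+1}-1$ be the lengths of the runs between them. Call $x$ \emph{typical} if
\begin{gather}
N^{-10}\le x_i\le1-N^{-10},\qquad0\le i\le N,\label{eq:T1}\\
\delta D_{i_V}(x)\ge e^{-C_1V},\qquad\prod_{\nu\le U,\ r_\nu>r_*}r_\nu\le e^{\eta U},\label{eq:T2}
\end{gather}
and if the same holds for the second sequence.

By~\eqref{eq:tail} with $b=1$, the length $r$ of the run following a one satisfies, conditionally on the past,
\[
\bE(1+2r)^{1/2}\le C,\qquad\bE[r^{1/2}1_{r>r_*}]\le Cr_*^{-1/2}.
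\]
Moreover, $D_k/D_{i_V}\le N^72^V\prod_{\nu<V}(1+2r_\nu)^6$ by Lemma~\ref{lem:laminar}(c). Apply Markov's inequality to the square roots of the products of successive run lengths, and sum over the at most $N$ possible starting positions. For large $C_1$ and $r_*$, this shows that \eqref{eq:T2} fails on a set of measure at most $Ne^{-V}+Ne^{-\eta U/4}$. In view of~\eqref{eq:ends}, the atypical points have measure $O(N^{-9})$.

By~\eqref{eq:T1} and Lemma~\ref{lem:branch}(a), for typical $x$ and either sequence,
\begin{equation}\label{eq:inside}
\text{the cylinder of $x$ of time $i\le N$ contains }\bR\cap B(x,N^{-11}/D_i(x)).
\end{equation}

\step{Step 2: cells.} Let $h_x$ and $\bar h_x$ be the branches of $x$ of times $k$ and $j$. Partition the typical bad points into cells according to $k$, $j$, and the following data for each sequence:
\begin{itemize}
\item the positions $i_\nu$ with $\nu\le\lceil4\sigma^7\rceil$;
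\item the integer part of $e^{\sigma^7}\log h_x'(\frac12)$;
\item the set of positions occupied by the runs with $\nu\le U$ and $r_\nu>r_*$.
\end{itemize}
Apart from the last item, there are $e^{o(V)}$ possibilities. Given $i_1$, the last item is determined by the lengths of the runs involved and by their spacings. By~\eqref{eq:T2}, there are at most $\eta U$ such runs, and the number of lists of lengths is at most
\[
e^{2\eta U}\sum_{p\ge0}\Bigl(\sum_{r>r_*}r^{-2}\Bigr)^p\le2e^{2\eta U}.
\]
The spacings are positive integers with sum at most $2r_*U$, so there are at most $(2er_*/\eta)^{\eta U}$ lists of spacings. Since $\eta\log(r_*/\eta)\to0$, we can fix $r_*$ so that there are at most $e^{V/5}$ cells.

Fix a cell. Form a set $Y$ by choosing one point of the cell for each value of $(i_1,\dots,i_V)$ which occurs in it, for the first sequence. By Lemma~\ref{lem:branch}(c), the cell has measure at most $2^{-V}\#Y$. So the theorem will follow from
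\begin{equation}\label{eq:goal}
\#Y\le e^{o(V)}.
\end{equation}

\step{Step 3: pairs of points.} For distinct $x,\tilde x\in Y$, let $k_*\le k$ and $j_*\le j$ be the last positions at which their digits differ in the two sequences, with $j_*=0$ if there is none. After the common digits are canceled,
\[
\Theta=h_{\tilde x}\circ h_x^{-1}\quad\text{and}\quad\Xi=\bar h_{\tilde x}\circ\bar h_x^{-1}
\]
become exchange maps at $x$ of times $k_*$ and $j_*$. Define $R=R_{x,\tilde x}$ and $M=M_{x,\tilde x}$ for them as in Theorem~\ref{thm:exchange}. The common digits include at least $4\sigma^7$ ones in each sequence, and fewer than $V$ ones in the first. Hence $\delta D_{k_*}(x)\ge e^{-C_1V}$ and
\begin{equation}\label{eq:R}
e^{2\sigma^7}\delta\le R\le e^{C_1V}\delta .
\end{equation}

The definition of a cell gives $\Theta'=1+O(e^{-\sigma^7})$ at the point $h_x(\frac12)$, which is within $N^3\delta$ of $x$. By~\eqref{eq:koebe}, $\Theta$ is univalent on $B(x,N^2R/4)$. Using also $|x_k-\tilde x_k|\le2\rho$, we get
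\begin{equation}\label{eq:isometry}
|\Theta(x)-\tilde x|\le N^3\delta,\qquad\Theta'(y)=1+O\Bigl(e^{-\sigma^7}+\frac{|y-x|}{N^2R}\Bigr),\quad y\in B(x,NR).
\end{equation}
The same holds for $\Xi$.

The map $\Theta$ is short. Indeed, one of the points has a one at position $k_*$, while for the other this position lies in a run with $1\le\nu<V$. That run has length at most $r_*$, because the longer runs occupy the same positions for both points. The same argument shows that $\Xi$ is short, unless $(j_*,j]$ contains at least $U$ ones. In that case $\bar D_{j_*}(x)\le2^{-U}N^4/\delta\le N^{-11}D_{k_*}(x)$. Theorem~\ref{thm:exchange} therefore applies, and \eqref{eq:doubling} holds for every pair.

If points of $Y$ share their digits in $(i,k]$, their values of $D_i$ are comparable, by the chain rule and the definition of a cell. The same is true for the second sequence. Thus three distinct points of $Y$ satisfy
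\begin{equation}\label{eq:ultra}
R_{x',x''}\ge c\min(R_{x,x'},R_{x,x''}).
\end{equation}

\step{Step 4: reduction to a covering claim.} Put $s_l=e^{\sigma^7+l\log^2N}\delta$ for $l\ge0$, and define
\[
\cB_l(x)=\{x\}\cup\{\tilde x\in Y\setminus\{x\}:R_{x,\tilde x}\ge s_l,\ M_{x,\tilde x}(s_l)\le e^\sigma\delta\},\qquad x\in Y.
\]
By~\eqref{eq:R} and~\eqref{eq:isometry}, $\cB_0(x)=Y$, while $\cB_l(x)=\{x\}$ for $l\ge C_1V/\log^2N$. We claim that each $\cB_l(x)$ is covered by at most $K=N^{10}$ sets $\cB_{l+1}(x')$ with $x'\in Y$. Iterating the claim gives $\#Y\le e^{CV/\log N}$, which proves~\eqref{eq:goal}.

Suppose that the claim fails, and write $s=s_{l+1}$. We can then choose, one after another, points $x^{(1)},\dots,x^{(K)}\in\cB_l(x)\setminus\{x\}$ such that $x^{(i')}\notin\cB_{l+1}(x^{(i)})$ for $i<i'$. Let the subscript $i$ refer to the pair $(x,x^{(i)})$, and $ii'$ to the pair $(x^{(i)},x^{(i')})$. By~\eqref{eq:doubling},
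\[
e^{-W}s_0\le M_i(R_i)\le(R_i/s_l)^We^\sigma\delta .
\]
Hence $R_i\ge e^\sigma s_l\ge N^2s$, and another use of~\eqref{eq:doubling} gives $M_i(Ns)\le e^{2\sigma}\delta$. Consequently $\psi_i=\Xi_i^{-1}\circ\Theta_i$ is holomorphic on $B(x,10s)$, where
\begin{equation}\label{eq:close}
|\psi_i(y)-y|\le2e^{2\sigma}\delta .
\end{equation}

Let $J=[x-2s,x+2s]$. For $i<i'$ we have $R_{ii'}\ge Ns$ by~\eqref{eq:ultra}, and so $M_{ii'}(s)>e^\sigma\delta$ by the choice of the points. Also $M_{ii'}(30s)\le30^WM_{ii'}(s)$. Apply Lemma~\ref{lem:Cartan} with radius $5s$, centered at a point where $M_{ii'}(s)$ is attained. It shows that
\[
|\Theta_{ii'}-\Xi_{ii'}|\ge e^{\sigma-CW\log N}\delta
\]
on $B(x^{(i)},4s)$, outside discs of total radius $5N^{-30}s$. The identities $\Theta_{ii'}\circ\Theta_i=\Theta_{i'}$ and $\Xi_{ii'}\circ\Xi_i=\Xi_{i'}$ hold near $x$, and hence on $B(x,20s)$. They give
\[
\Xi_{i'}(\psi_iy)-\Xi_{i'}(\psi_{i'}y)=(\Xi_{ii'}-\Theta_{ii'})(\Theta_iy).
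\]
In view of~\eqref{eq:isometry}, we conclude that
\begin{equation}\label{eq:apart}
m\{y\in J:|\psi_i(y)-\psi_{i'}(y)|<N^{51}\delta\}\le CN^{-30}|J| .
\end{equation}

\step{Final step.} Let $F$ and $G$ be the counting functions of the first and the second sequence, and let $H$ be formed from $G$. We claim that
\[
1_\cA(\Theta_iy)\le F(y)\,G(\psi_iy),\qquad y\in J .
\]
Indeed, by~\eqref{eq:inside}, $y$ and $\psi_iy$ lie in the cylinders of $x$ of times $k_*$ and $j_*$, respectively. The derivatives at those times are at most $C/R_i$, so any hits of the point $\Theta_iy=\Xi_i(\psi_iy)$ occur later. Exchange maps preserve the later orbit, and by~\eqref{eq:isometry} they change its derivatives by a factor of at most $2$. So if this point is in $\cA$, both factors on the right are at least $1$.

The interval $\Theta_i(J)$ contains a dyadic interval of length at least $s/2$ around the bad point $x^{(i)}$. Averaging over $i$, and using Lemma~\ref{lem:G} and the Cauchy--Schwarz inequality, we obtain
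\begin{equation}\label{eq:CS}
\begin{split}
cN^{-7/2}&\le\frac1{|J|}\int_JF\cdot\frac1K\sum_iG\circ\psi_i\,dy\\
&\le C\rho^2\log^2N+C\log N\Bigl(\frac1{K^2|J|}\sum_{i,i'}\int_JH(\psi_iy)H(\psi_{i'}y)\,dy\Bigr)^{1/2}.
\end{split}
\end{equation}

Let $i\ne i'$, and cut $J$ into pieces of lengths between $e^{\sigma^6}\delta$ and $2e^{\sigma^6}\delta$. By~\eqref{eq:close} and Cauchy's estimate, on each piece $\psi_i$ and $\psi_{i'}$ are within $e^{-\sigma}\delta$ of translations. Replacing them by these translations changes the integrand by $O(N^9e^{-\sigma})$. Unless the piece is contained in the set in~\eqref{eq:apart}, the translations differ by an amount between $N^{50}\delta$ and $e^{3\sigma}\delta$.

The translated pieces lie in the renewal cylinder of $x$ given by its first late one in the second sequence. This is because, by~\eqref{eq:inside}, that cylinder contains all points within $N^{-15}2^{\sqrt N-1}\delta$ of $x$, whereas $s\le e^{C_1V}\delta$. Theorem~\ref{thm:translation} thus shows that the integrals with $i\ne i'$ are $O(N^{-29}|J|)$.

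The integrals with $i=i'$ are $O(|J|\log^2N)$. The right side of~\eqref{eq:CS} is therefore $O(N^{-19/5}\log^2N)$. This contradiction proves the covering claim, and with it the theorem.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We return to the triangular array. Digits and cylinders now refer to its $n$th level.

\subsection{Preliminaries}
The following lemma says that, while $\gamma<1$, only a run of macroscopic length can prevent convergence. Runs are truncated at the ends of $nI$. We say that a property holds \emph{eventually} if, for almost every $x$, it holds for all large $n$.

\begin{lem}\label{lem:local}
Let $I$ be a regular interval on which $\gamma<1$, and let $\Lambda_n$ be the length of the longest run in $nI$. Let $\ve>0$ and $f\in C([0,1])$.
\begin{enumerate}[(a)]
\item $\Lambda_n/n\to0$ in probability.
\item There are $\kappa,K>0$ such that, eventually, $\Lambda_n\le\kappa n$ implies that the runs longer than $K$ occupy at most $2\ve n$ positions of $nI$.
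\item There is $\kappa>0$ such that, eventually, $\Lambda_n\le\kappa n$ implies
\[
\left|\int_I\bigl(f(x_{n,\round{ns}})-\hat\mu_{\gamma_s}(f)\bigr)\,ds\right|\le\ve .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $b\in(\max_I\gamma,1)$. For large $n$, the parameters in $nI$ are at most $b$. By Lemma~\ref{lem:laminar}(a) and~\eqref{eq:ends},
\begin{equation}\label{eq:longrun}
m(\Lambda_n>\kappa n)\le C(\kappa,b)\,n^{1-1/b},
\end{equation}
which proves (a).

For (b), fix $a\in(b,1)$. Every run except the first follows a one, so that \eqref{eq:tail} applies to it. The probability that more than $p$ of these runs are longer than $n^a$ is at most $(Cn^{1-a/b})^p$, which is summable for a large fixed $p$. Let $S$ be the total length of those with lengths in $(K,n^a]$. Successive conditioning and the inequality $e^t\le1+2t$ on $[0,1]$ give
\[
\int e^{S/n^a}\,dm\le\exp(CK^{1-1/b}n^{1-a}).
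\]
For large $K$, it follows that $m(S>\ve n)\le\exp(-\ve n^{1-a}/2)$. The Borel--Cantelli lemma yields (b) with $\kappa=\ve/(p+1)$.

For (c), take these $\kappa$ and $K$, and put $\eta=2^{-K-2}$. A visit to $[0,\eta)$ is followed by more than $K$ zeros. So, eventually, $\Lambda_n\le\kappa n$ implies that $x_{n,k}<\eta$ for at most $3\ve n$ values $k\in nI$. For $k\in nI$ and an integer $q$, define
\[
S_{n,k}(y)=\frac1q\sum_{i=0}^{q-1}f(T_{\alpha_{n,k+i}}\circ\dots\circ T_{\alpha_{n,k+1}}y)-\hat\mu_{\gamma_{k/n}}(f).
\]
Let $E_{n,k}$ be the union of those cylinders of time $q$, for the sequence $(\alpha_{n,k+i})_{i\ge1}$, which meet $\{y\ge\eta,\ |S_{n,k}|>2\ve\}$. Cylinders shrink uniformly, so $E_{n,k}\subset\{y\ge\eta/2,\ |S_{n,k}|>\ve\}$ if $q$ is large. The event $x_{n,k}\in E_{n,k}$ is determined by the first $k+q$ digits. Given the first $k$ digits, its probability is at most $2\eta^{-1}m(|S_{n,k}|>\ve)$, since the conditional density is decreasing.

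At any given parameters, an orbit of length $q$ depends continuously on the parameters, except for finitely many initial points. Fatou's lemma gives
\[
\limsup_{n\to\infty}\frac1n\sum_{k\in nI}m(|S_{n,k}|>\ve)\le\int_Im\Bigl(\Bigl|\frac1q\sum_{i=0}^{q-1}f\circ T_{\gamma_t}^i-\hat\mu_{\gamma_t}(f)\Bigr|\ge\ve\Bigr)\,dt .
\]
By Birkhoff's theorem and dominated convergence, we can fix $q$ so that the right side is less than $\eta\ve/2$. Apply Azuma's inequality to each residue class of $k$ modulo $q$. Outside a set of exponentially small measure, $x_{n,k}\in E_{n,k}$ then holds for at most $2\ve n$ values $k\in nI$.

Eventually, therefore, $\Lambda_n\le\kappa n$ implies $|n^{-1}\sum_{k\in nI}S_{n,k}(x_{n,k})|\le(2+10\|f\|_\infty)\ve$. This average differs from the integral in (c) by $o(1)$, uniformly in $x$. Starting with a smaller $\ve$ finishes the proof.
\end{proof}

\subsection{Case of empty interior: proof of part (i)}
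It is enough to show, for each regular interval $I$ and each $f\in C([0,1])$, that
\begin{equation}\label{eq:local}
\int_If(x_{n,\round{ns}})\,ds\longrightarrow\int_I\hat\mu_{\gamma_s}(f)\,ds
\end{equation}
almost surely. Indeed, the functions $\zeta_n(x,\cdot\,)$ are $\|f\|_\infty$-Lipschitz, so \eqref{eq:limit} follows by taking intervals with rational endpoints and a countable dense set of functions $f$.

As $\cE$ has empty interior, $\gamma$ takes no value in $(\frac12,1)$ on $I$. By continuity, either $\gamma\le\frac12$ on $I$, or $\gamma=1$ on $I$.

In the first case, $\{\gamma<\frac12\}$ is open and dense in $I$. Given $\kappa>0$, choose finitely many regular intervals $I_\nu\subset I$, and $b<\frac12$, such that $\gamma<b$ on each $I_\nu$ and every subinterval of $I$ of length $\kappa/2$ contains some $I_\nu$. For large $n$, a run longer than $\kappa n$ covers some $nI_\nu$. By~\eqref{eq:longrun}, applied to $I_\nu$, this has summable probability. So $\Lambda_n/n\to0$ almost surely, and Lemma~\ref{lem:local}(c) gives~\eqref{eq:local}.

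In the second case, fix a large $K$, and choose $b\in[\frac12,1)$ with $K^{1/b}\le2K$. For large $n$ the parameters in $nI$ are at least $b$, and we may replace the later ones by $1$. By Lemmas~\ref{lem:branch}(c) and~\ref{lem:laminar}(b), a one is followed by $r$ zeros with conditional probability at least $(2r+2)^{-1/b}\ge c/r$, for $1\le r\le K$. Thus the run lengths, truncated at $K$, have conditional means at least $c\log K$, with $c$ absolute. By Azuma's inequality, $nI$ eventually contains at most $Cn/\log K$ ones. Since $K$ is arbitrary, their number is almost surely $o(n)$. Each visit to $[\eta,1]$ is followed by a one within $2/\eta+1$ steps, by Lemma~\ref{lem:laminar}(a). Hence there are $o(n)$ such visits for every $\eta>0$, which is~\eqref{eq:local}.

Finally, any physical family has the same limits $\zeta(t)$ for all $f$ and $t$, because its set of initial points meets the set where \eqref{eq:limit} holds. Differentiating in $t$, for a countable dense set of functions $f$, proves uniqueness. \qed

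\subsection{Case of a separated array: proof of part (ii)}
Let $I_0$ be the left half of $I$. The result rests on the following Borel--Cantelli lemma across the levels of the array.

\begin{lem}\label{lem:BC}
For almost every $x$, there are infinitely many $n\in\cN$ such that $x_{n,k}\in[\frac12,\frac12+n^{-2}]$ for some $k\in nI_0$.
\end{lem}

\begin{proof}
Choose $\beta\in(\max_I\gamma,1)$ and $\beta_0\in(\max(\frac13,\frac\beta2),\frac12)$. Continue level $n$ beyond $nI_0$ by repeating its last parameter in $nI_0$. For large $n$ this gives an admissible sequence, whose late positions start with $nI_0$. Two such levels $n<N$ in $\cN$ satisfy~\eqref{eq:sep}.

\step{Step 1: the first moment.} By Lemma~\ref{lem:local}(a,b), there is $c_0>0$ such that $nI_0$ contains at least $3c_0n$ ones with probability tending to $1$. Let $\cQ_n$ consist of the renewal cylinders $Q$ of times $k+1$, with $k\in nI_0$, which have at least $c_0n$ late ones up to position $k$. Put
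\[
Q^*=\{x\in Q:x_{n,k}\le\tfrac12+n^{-2}\},\qquad X_n=\sum_{Q\in\cQ_n}1_{Q^*}.
\]
By Lemma~\ref{lem:branch},
\begin{equation}\label{eq:sizes}
2n^{-2}|Q|\le|Q^*|\le8n^{-2}|Q|,\qquad3^{-n}\le|Q|\le2^{-c_0n}.
\end{equation}
The sum $\sum_{Q\in\cQ_n}1_Q$ is at most $n$ everywhere, and at least $c_0n$ with probability tending to $1$. The upper bound shows that every interval $J'$ satisfies
\begin{equation}\label{eq:small}
\sum_{Q\in\cQ_n,\ |Q|\le4|J'|}m(Q^*\cap J')\le C|J'|/n .
\end{equation}
Now fix an interval $J\subset[0,1]$. For $n$ large enough, depending on $J$, the two bounds give
\begin{equation}\label{eq:first}
c|J|/n\le\int_JX_n\,dm\le\sum_{Q\in\cQ_n,\ Q\cap J\ne\emptyset}|Q^*|\le C|J|/n .
\end{equation}
Here and below, the constants do not depend on $J$.

\step{Step 2: one level.} Suppose that $Q'\subsetneq Q$ both belong to $\cQ_n$, and that $Q'$ meets $Q^*$. In the coordinate given by the branch of $Q$, the set $Q^*$ is $[0,2n^{-2}]$, and $Q'$ lies in an interval with digits $0^r1$ for some $r\ge0$. By concavity of the maps $v_\alpha$, the length of that interval is at most its distance from $0$, and hence at most $2n^{-2}$. So $|Q'|\le4|Q^*|$. Now \eqref{eq:small} with $J'=Q^*$, together with~\eqref{eq:first}, gives
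\begin{equation}\label{eq:diag}
\int_JX_n^2\,dm\le C|J|/n .
\end{equation}

\step{Step 3: two levels.} Let $n<N$ be large elements of $\cN$, and expand $\int_JX_nX_N\,dm$ as a sum over $Q\in\cQ_n$ and $Q'\in\cQ_N$. By~\eqref{eq:small} and~\eqref{eq:first}, the pairs with $|Q'|\le4|Q^*|$ or $|Q|\le4|(Q')^*|$ contribute at most $C|J|/(nN)$.

Any other pair satisfies $N^{-2}\le|Q'|/|Q|\le N^2$. By~\eqref{eq:sizes}, this forces $n\ge cN$, so that $n^{-2}\le\rho$ and $c_0n\ge\sqrt N$. Group these pairs according to the power of two $\delta$ for which $\delta<|Q|\le2\delta$. There are $O(N)$ groups. Within a group, the sets $Q^*\cap(Q')^*$ lie in the set $\cA$ of Theorem~\ref{thm:hits}, and they cover each point $O(\log N)$ times. The total contribution of these pairs is therefore $O(N^{-5/2}\log N)$, which is $o(N^{-2})$. For large $n$ we conclude that
\begin{equation}\label{eq:offdiag}
\int_JX_nX_N\,dm\le C|J|/(nN).
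\end{equation}

\step{Final step.} Let $X=\sum X_n$, summed over $n\in\cN\cap[n_1,n_2]$. Here $n_1$ is large, and $n_2$ is chosen so that the corresponding sum of $1/n$ is at least $1$. By~\eqref{eq:first}--\eqref{eq:offdiag},
\[
m(J\cap\{X>0\})\ge\Bigl(\int_JX\,dm\Bigr)^2\Big/\int_JX^2\,dm\ge c|J| .
\]
Letting $n_1\to\infty$, we see that the set where $X_n>0$ infinitely often has relative measure at least $c$ in every interval. By Lebesgue's density theorem it has full measure.
\end{proof}

Let $x$, $n$ and $k$ be as in Lemma~\ref{lem:BC}, and let $b=\frac12-C/\log n$ be the bound in~\eqref{eq:lower}. Then $x_{n,k+1}\le2n^{-2}$, so $x_{n,k+1}^{-b}\ge cn$. By Lemma~\ref{lem:laminar}(b), the orbit stays below $Cn^{-2}$ during the next $c'n$ steps, for a constant $c'\in(0,|I|/2)$. Pass to a subsequence along which $k/n$ converges. We find an interval $I'\subset I$ with rational endpoints, depending on $x$, such that
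\[
\liminf_{n\to\infty}\int_{I'}x_{n,\round{ns}}\,ds=0 .
\]

On the other hand, let $f(x)=x$. For each fixed $I'\subset I$, Lemma~\ref{lem:local}(a,c) shows that this integral converges in probability to $\int_{I'}\hat\mu_{\gamma_s}(f)\,ds>0$, and hence almost surely along a subsequence. Its upper limit is thus almost surely positive, simultaneously for all $I'$ with rational endpoints. So, for almost every $x$, the sequence $\zeta_n(x,t)$ diverges at an endpoint $t$ of some $I'$. This proves part~(ii). \qed

\subsection{Proof of the corollaries}
We use the set of large primes as $\cN$. The sum of their reciprocals diverges. Moreover, for distinct primes $n<N$ and an integer $p\ge1$, two fractions in $(0,1)$ with denominators $n^p$ and $N^p$ are different, and hence differ by at least $N^{-2p}$.

In Corollary~\ref{cor:criterion}, (a) implies (b) by Theorem~\ref{thm:main}(i), and (b) clearly implies (c). If (a) fails, choose a regular interval $I\subset\cE$. Obtain $\alpha_{n,k}$ by rounding $\gamma_{k/n}$ up to a multiple of $n^{-\lceil\theta\rceil}$. For large $n$ and $k\in nI$, these values lie in $[\frac12,1)$. The array is thus separated on $I$ and satisfies~\eqref{eq:lower}, so (c) fails by Theorem~\ref{thm:main}(ii).

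For Corollary~\ref{cor:equi}, let $\gamma$ be $C^1$ and nonconstant, with $\max\gamma>\frac12$. It takes uncountably many values in $(\frac12,1)$, so there is a regular interval $I$ on which $\frac12<\gamma<1$ and $\gamma'\ne0$. There $|\gamma_s-\gamma_t|\ge c|s-t|$. The equipartition is separated on $I$ with $A=3$, and part~(ii) applies. If $\gamma$ is analytic and nonconstant with $\max\gamma\le\frac12$, then $\cE$ is finite and part~(i) applies.

Finally, the level sets of a Brownian path almost surely have empty interior. For primes $n<N$, its values at $k/n,j/N\in(0,1)$ differ by less than $N^{-6}$ with probability $O(N^{-5})$. There are at most $N^3$ triples $(n,k,j)$ for each $N$. By the Borel--Cantelli lemma, the equipartition is almost surely separated on every regular interval, and the dichotomy follows from Theorem~\ref{thm:main}. \qed

\end{document}
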